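\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]

\begin{document}

\begin{center}
{\large\bf Mismatch Sets and Crystallinity of Delone Sets}\\[\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[2\baselineskip]
{\em Abstract}
\end{center}

This paper gives a short proof of a theorem of Lagarias and Pleasants: a
Delone set $X$ in $\RR^n$ with covering radius $R$ is an ideal crystal as
soon as its patch-counting function satisfies $N_X(T)<T/2R$ for one radius
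$T$. The proof applies the intermediate value theorem to the distance from
the set where $X$ and a translate of $X$ disagree. It uses no induction and
no step-by-step extension of patches.

The same set gives a short proof of their second criterion, which concerns
the repetitivity function $M_X(T)$, and weakens its hypothesis from
$M_X(T)<T/3$ to $M_X(T)<T/2$. The constant $1/2$ is optimal in every
dimension.

\section{Introduction}

A basic problem of geometric crystallography is to decide how little local
variety a discrete set can have without being periodic. Lagarias and
Pleasants~\cite{LP} gave two answers for Delone sets $X$ in $\RR^n$, with
patches compared up to translation. Their first main theorem says that $X$ is
an ideal crystal if, for some $T$, it has fewer than $T/2R$ kinds of patch of
radius $T$, where $R$ is its covering radius. Their second reaches the same
conclusion when every kind of patch recurs with covering radius less than
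$T/3$. We give short, self-contained proofs of both theorems, and obtain the
second with the optimal constant.

Local criteria of this type begin with Delone et al.~\cite{DDSG}, who
compared patches up to isometry. In that setting Dolbilin et al.~\cite{DLS}
found a linear threshold for the number of patches, with a constant depending
on the dimension and on the packing and covering radii. For translations the
sharp threshold is the $T/2R$ of \cite{LP}. Its relation to other periodicity
problems is discussed by Durand and Rigo~\cite{DR} and by Herva and
Kari~\cite{HK}.

The earlier arguments known to us start from a range of radii, of length
about $2R$, on which the patch-count is constant, and then spread local
agreement through space one step at a time. In \cite[Lemma~4.1]{LP} a ball is
covered by smaller balls to show that a patch determines a larger patch, and
this is iterated to bound the patch-count. A separate theorem
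\cite[Theorem~3.1]{LP} then constructs a lattice from the bounded count. The
closest argument to ours is the proof of the local criterion for crystals in
Dolbilin~\cite[\S3]{Do}, which descends from \cite{DDSG}; see also \cite{BD}.
It shows directly that a map matching two patches is a symmetry of $X$. Even
when specialized to translations, it needs a lemma joining any two points of
$X$ by a chain in $X$ with steps at most $2R$, followed by an induction along
the chain.

We keep the range of constant patch-count, and the aim of showing that a map
matching two patches is a symmetry, but we do not propagate anything. Suppose
that a translation matches two large patches and is not a period. The
distance to the nearest mismatch is then large in one place and zero in
another, so it takes all values in between. A point of $X$ at a suitable
intermediate distance gives two patches that agree at the lower end of the
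range and differ at the upper end, which is impossible. This one choice of a
point replaces the covering argument and its iteration, or the chain lemma
and its induction. The theorem on bounded patch-counts becomes a consequence
instead of an ingredient.

The idea has a familiar counterpart in the combinatorics of words, where the
corresponding result is the theorem of Morse and Hedlund~\cite{MH}. If a
sequence agrees with one of its shifts on a long block, but not everywhere,
then next to the first disagreement one finds, for each shorter length, a
word with two different extensions. The distance function is our substitute
in $\RR^n$ for counting back from the first disagreement.

For the repetitivity criterion we use recurrence of patches to copy a
mismatch into a region known to have none. This is the principle behind the
repulsion lemma of Solomyak~\cite[Lemma~2.4]{So}, see also
Lenz~\cite[Lemma~2.1]{Le}, and a related argument appears in \cite[\S5]{LP}.
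From the latter we also take the device of finding a new period in a ball
lying to one side of a hyperplane. The gain from $\frac13$ to $\frac12$ comes
from the positions chosen for the patch and for its copy.

\section{Statements of results}

We follow the conventions of \cite{LP}, and quote its results by their
numbers in the arXiv version. The open ball of radius $T$ about $\bx$ is
written $B(\bx;T)$.

\begin{defi}
{\em A set $X\subset\RR^n$ is a {\em Delone set} if the distances between its
distinct points have a positive infimum $2r$ and its {\em covering radius}
$R=\sup_{\bc\in\RR^n}\operatorname{dist}(\bc,X)$ is finite. It is an
{\em ideal crystal} if it is a union of finitely many cosets of a full rank
lattice.}
\end{defi}

A Delone set is closed, so every closed ball of radius $R$ meets it.

\begin{defi}
{\em The {\em $T$-patch} at $\bx\in X$ is $X\cap B(\bx;T)$. For $\bx,\by\in X$
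we write $\bx\sim_T\by$ when
$$
(X-\bx)\cap B(\bo;T)=(X-\by)\cap B(\bo;T).
$$
The {\em patch-counting function} $N_X(T)$ is the number of classes of this
equivalence relation.}
\end{defi}

Increasing $T$ refines the relation $\sim_T$, so $N_X$ is non-decreasing. The
main result is \cite[Theorem~2.1]{LP}, which we prove in \S\ref{count}.

\begin{Theorem}\label{thN}
Let $X$ be a Delone set in $\RR^n$ with covering radius $R$, and suppose that
$$
N_X(T)<\frac{T}{2R}
$$
for some $T>0$. Then $X$ is an ideal crystal. More precisely, it consists of
exactly $N_X(T)$ cosets of its lattice of periods.
\end{Theorem}

Taking $T$ large shows that a Delone set with bounded patch-count is a union
of $\max N_X$ cosets of a lattice, which is \cite[Theorem~3.1]{LP}.

\begin{defi}
{\em The {\em repetitivity function} $M_X(T)$ is the least $M$ for which each
class of $\sim_T$ meets each closed ball of radius $M$. It is infinite if
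there is no such $M$.}
\end{defi}

\begin{Theorem}\label{thM}
Let $X$ be a Delone set in $\RR^n$ with covering radius $R$, and suppose that
$$
M_X(T)<T-R
$$
for some $T>0$. Then $X$ is an ideal crystal. In particular, this conclusion
holds if $M_X(T)<\frac12T$ for some $T>0$.
\end{Theorem}

The last assertion follows from the first because $R\le M_X(T)$. With
$\frac13$ in place of $\frac12$ it is \cite[Theorem~2.2]{LP}. The possibility
that $\frac12$ is the true constant was raised in the remark after
\cite[Theorem~6.2]{LP}, and we know of no earlier proof. The example in
\S\ref{ex} shows that neither $\frac1{2R}$ nor $\frac12$ can be increased.

As that remark anticipates, Theorem~\ref{thM} also contains
\cite[Theorem~2.3]{LP}. The latter obtains one non-zero period from the
hypothesis $M_X(T)<\frac{\kappa(n)}{\kappa(n)+2}T$, where $\kappa(n)$ is the
infimum of $R/r$ over Delone sets in $\RR^n$. A maximal set with mutual
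distances at least $2$ has $r\ge1$ and $R\le2$, which gives Ryshkov's bound
$\kappa(n)\le2$ (see \cite[\S7]{LP}). Thus the coefficient of $T$ is at most
$\frac12$, and the hypothesis in fact forces $n$ independent periods.

\section{Mismatch Sets and Periods}\label{mis}

For a Delone set $X$ and a vector $\bt$, define the {\em mismatch set}
$$
D_\bt=\{\bp\in\RR^n:\mbox{ exactly one of $\bp$ and $\bp+\bt$ lies in $X$}\}.
$$
For $\bx\in X$ and $S>0$ we have
\begin{equation}\label{key}
B(\bx;S)\cap D_\bt=\emptyset
\quad\Longleftrightarrow\quad
\bx+\bt\in X\ \mbox{ and }\ \bx\sim_S\bx+\bt .
\end{equation}
Indeed, the left side says that $X-\bx$ and $X-\bx-\bt$ agree on $B(\bo;S)$,
and their agreement at $\bo$ says that $\bx+\bt\in X$.

The set $D_\bt$ is empty exactly when $\bt$ is a {\em period} of $X$, that
is, when $X+\bt=X$. The periods form a group $\La$, which is discrete since
$\bx+\La\subset X$ for $\bx\in X$. So $\La$ is a full rank lattice unless it
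lies in a hyperplane.

\section{Small Patch-Counts and Ideal Crystals}\label{count}

\paragraph{Proof of Theorem~\ref{thN}.}
The non-decreasing function $N_X$ takes at most $N_X(T)$ values on $(0,T]$,
so it is constant on an interval of length at least $T/N_X(T)>2R$. Hence
there are radii $0<U<V\le T$ with
\begin{equation}\label{flat}
V>U+2R\qquad\mbox{and}\qquad N_X(U)=N_X(V).
\end{equation}

Let $\bx\sim_T\by$, and suppose that $\bt=\by-\bx$ is not a period. Then
$d(\bc)=\operatorname{dist}(\bc,D_\bt)$ is a $1$-Lipschitz function on
$\RR^n$. It vanishes on the non-empty set $D_\bt$, while $d(\bx)\ge T$ by
(\ref{key}). By the intermediate value theorem $d(\bc)=U+R$ for some $\bc$.
A point $\bz\in X$ with $\|\bz-\bc\|\le R$ then satisfies
$$
U\le d(\bz)\le U+2R<V.
$$
By (\ref{key}), the points $\bz$ and $\bz+\bt$ both lie in $X$ and are
equivalent under $\sim_U$ but not under $\sim_V$. So $N_X(V)>N_X(U)$,
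contrary to (\ref{flat}).

Thus points equivalent under $\sim_T$ differ by a period. The converse is
clear, so $X$ consists of exactly $N_X(T)$ cosets of $\La$. Finally $\La$ has
full rank, since a subset of finitely many parallel hyperplanes has infinite
covering radius.$~~~\Box$

\section{Small Repetitivity and Ideal Crystals}\label{rep}

When $\bt$ is short, a point of $D_\bt$ can be detected inside a single
$T$-patch, and so it reappears wherever that patch does.

\paragraph{Proof of Theorem~\ref{thM}.}
Put $M=M_X(T)<T-R$ and translate $X$ so that $\bo\in X$. If $\La$ has full
rank then $X=\La+F$, where $F$ is the finite set of points of $X$ in a
fundamental parallelepiped, and we are done. Suppose instead that $\La$ lies
in a hyperplane $H$ through $\bo$, with unit normal $\bu$.

The closed ball of radius $M$ about $(T-R)\bu$ misses $H$ and contains a
point $\bt\in X$ with $\bt\sim_T\bo$. Thus $\bt$ is not a period,
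$\|\bt\|<2(T-R)$, and by (\ref{key})
\begin{equation}\label{hole}
B(\bo;T)\cap D_\bt=\emptyset .
\end{equation}

Take $\bp\in D_\bt$, and take $\bz\in X$ within distance $R$ of the midpoint
$\bp+\frac12\bt$. Since $R+\frac12\|\bt\|<T$, both $\bp$ and $\bp+\bt$ lie in
$B(\bz;T)$. Now choose $\bz'\sim_T\bz$ within distance $M$ of $\bz-\bp$, and
put $\bp'=\bp+\bz'-\bz$. On $B(\bz;T)$, translation by $\bz'-\bz$ preserves
both membership and non-membership of $X$. So exactly one of $\bp'$ and
$\bp'+\bt$ lies in $X$, that is, $\bp'\in D_\bt$. But $\|\bp'\|\le M<T$,
contrary to (\ref{hole}).$~~~\Box$

\section{Non-crystals near the Thresholds}\label{ex}

For completeness we check that both constants are optimal, using an instance
of the product construction in \cite[\S6]{LP}. For $\delta>0$ let
$$
Y=\{\ldots,-2,-1,0,\;1+\delta,\;2+\delta,\ldots\}
\qquad\mbox{and}\qquad X=Y\times\delta\ZZ^{n-1}.
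$$
The set $Y$ has a unique longest gap, and hence no non-zero period. Every
period of $X$ therefore has first coordinate zero, and $X$ is not an ideal
crystal. Its covering radius is
$$
R=\tfrac12\sqrt{(1+\delta)^2+(n-1)\delta^2}.
$$
An open unit ball centered at a point of $X$ meets only one of the layers
$\{y\}\times\delta\ZZ^{n-1}$, so $N_X(1)=1$ and $M_X(1)=R$. Given
$c>\frac12$, take $\delta$ so small that $R<c$. Then at $T=1$ this
non-crystal satisfies both
$$
N_X(T)<c\,\frac TR\qquad\mbox{and}\qquad M_X(T)<c\,T.
$$

\end{document}
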